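\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bfT}{\mathbf T}
\newcommand{\bt}{\mathbf t}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\hwf}{\mathsf h_{\mathrm{wf}}}
\newcommand{\e}{\varepsilon}

\title{Omitting types in large metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hanf number for omitting types in logic of metric structures.
Morley's bound $\beth_{\omega_1}$ has to be replaced by the Hanf number of
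well-founded models. This cardinal exceeds the first fixed point of the beth
function, and it lies between the first $\omega$-Erd\H os and the first
$\omega_1$-Erd\H os cardinal if these exist. The same value is obtained for a single
\emph{complete} type over a complete theory, and for a single partial type over one
fixed \emph{superstable} theory. We also prove that a complete theory has an atomic
model if and only if any two of its omissible types in countably many variables are
simultaneously omissible.
\end{abstract}

\maketitle

Classical model theory has two basic theorems on omitting types. The theorem of Henkin
and Orey produces countable models, and the theorem of Morley (\cite{Mo}) produces
large ones. For a theory in a countable language they give the following.
\begin{enumerate}
\item[(A)] If the theory is complete, then countably many types that are separately
omissible are simultaneously omissible.
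\item[(B)] Countably many types that are omitted in a model of cardinality
$\beth_{\omega_1}$ are omitted in models of all infinite cardinalities.
\end{enumerate}
The bound in (B) is optimal, even for complete types (\cite{Sh}), but it can be
lowered for superstable theories (\cite{HS}).

In logic of metric structures (A) holds for complete types (\cite[\S12]{BYBHU}).
Farah and Magidor (\cite{FM}) proved that it fails for partial types, and that
omitting a partial type can express the well-foundedness of a tree. One may therefore
expect complete types to behave as they do in classical logic. We show that in large
models they do not, and we find the exact replacement for (B).

Languages are countable and may be many-sorted, and types are partial unless they are
said to be complete. If $\bfT$ is a metric theory and $\Gamma$ is a set of types, let
$\Spec(\bfT,\Gamma)$ be the class of infinite density characters of models of $\bfT$
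that omit all types in $\Gamma$. If $\Phi$ is a classical theory whose language has a
binary relation symbol $<$, let $\Spec(\Phi)$ be the class of infinite cardinalities
of its \emph{well-founded} models, those with no sequence satisfying $a_{n+1}<a_n$
for all $n$. Spectra of both kinds are initial segments of the infinite cardinals.
The \emph{Hanf number} of a family of spectra is the least infinite cardinal that
belongs to no bounded spectrum in the family. We write $\hwf$ for the Hanf number of
the spectra $\Spec(\Phi)$. This is the Hanf number of well-ordering logic for
countable theories, whose study goes back to \cite{BK} and \cite{Si}.

\begin{theorem}\label{T1}
There is a complete superstable metric theory $\bfT_*$ such that in each of the
following cases the Hanf number of the spectra $\Spec(\bfT,\Gamma)$ is equal
to~$\hwf$.
\begin{enumerate}
\item\label{T1.1} $\bfT$ is arbitrary and $\Gamma$ is countable.
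\item\label{T1.2} $\bfT$ is complete and $\Gamma$ consists of one complete $1$-type.
\item\label{T1.3} $\bfT=\bfT_*$ and $\Gamma$ consists of one $1$-type.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound in all three cases is Theorem~\ref{T.upper}. The lower bound in
\eqref{T1.1} and \eqref{T1.2} follows from Theorem~\ref{T.complete}, and in
\eqref{T1.3} from Theorem~\ref{T2}.
\end{proof}

The cardinal $\hwf$ is larger than the first fixed point of the beth function
(Proposition~\ref{P.size}). Thus (B) fails for complete types, provably in ZFC. On
the other hand, (B) becomes true for all types when $\beth_{\omega_1}$ is replaced by
an $\omega_1$-Erd\H os cardinal. For the theory $\bfT_*$ we have more precise
information.

\begin{theorem}\label{T2}
For every $\Phi$ there is a $1$-type $\bt$ with $\Spec(\bfT_*,\{\bt\})=\Spec(\Phi)$.
In particular, for every infinite $\alpha<\omega_1$ there is a $1$-type that is
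realized in all models of $\bfT_*$ of density character $\kappa$ if and only if
$\kappa\to(\alpha)^{<\omega}_2$.
\end{theorem}

\begin{proof}
See \S\ref{S.superstable}.
\end{proof}

The paper \cite{FM} gives two counterexamples to (A) and ends by asking, among other
things, for a characterization of the complete theories over which such
counterexamples do not exist. A coding device from the proof of Theorem~\ref{T2}
gives the answer when types in countably many variables are allowed. These are the
$1$-types in the imaginary sorts of sequences.

\begin{theorem}\label{T3}
Let $\bfT$ be a complete metric theory. For types in countably many variables the
following are equivalent.
\begin{enumerate}
\item\label{T3.1} $\bfT$ has an atomic model.
\item\label{T3.2} Some model of $\bfT$ omits every omissible type.
\item\label{T3.3} Any two omissible types are simultaneously omissible.
\item\label{T3.4} A countable set of types is simultaneously omissible whenever all
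of its finite subsets are.
\end{enumerate}
\end{theorem}

\begin{proof}
See \S\ref{S.simultaneous}.
\end{proof}

The connection between omitting a type and the well-foundedness of its tree of
approximate realizations, on which our upper bound rests, is taken from
\cite[\S1.1]{FM}. Both lower bounds store information in fibres that first-order
logic cannot tell apart, an idea familiar from Shelah's omitting types order
property. The main new step is the construction in \S\ref{S.complete}. It turns an
arbitrary descending sequence into a realization of one complete type that is fixed
in advance.

\section{Preliminaries}

Our conventions are those of \cite{BYBHU} and \cite{FM}. A classical structure is
regarded as a metric structure with the discrete metric. The density character of a
many-sorted structure is the sum of the density characters of its sorts. If $\bar x$
is a finite or countable tuple of variables, then $S_{\bar x}(\bfT)$ is the space of
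complete types in $\bar x$ with the logic topology. It is compact and metrizable, and
its closed subsets correspond to partial types. If $\bfT$ is complete and $\bar x$ is
finite, then this space also carries the lower semicontinuous metric $d$ of
\cite[\S8]{BYBHU}. Topological terms refer to the logic topology unless $d$ is
mentioned. As in \cite{BY:cats}, $\bfT$ is \emph{$\lambda$-stable} if its type spaces
over sets of cardinality $\lambda$ have $d$-density at most $\lambda$, and it is
\emph{superstable} if this holds for all sufficiently large $\lambda$.

\subsection{The sort of sequences}
Let $T$ be a complete classical theory and let $\bar x=(x_j:j\in\omega)$ be a
sequence of variables. For $N\models T$ let $N^{\bar x}$ be the expansion of $N$ by a
sort consisting of all $\bar x$-tuples in $N$, with the coordinate projections and
the metric $d(\bar a,\bar b)=2^{-\min\{j:a_j\neq b_j\}}$. If $N$ is infinite, then
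$N^{\bar x}$ has density character $|N|$. The following lemma is standard.

\begin{lemma}\label{L.seq}
The structures $N^{\bar x}$ are, up to isomorphism, the models of a complete metric
theory $T^{\bar x}$. Passing to coordinates is a homeomorphism from the space of
complete $1$-types in the new sort onto $S_{\bar x}(T)$. If $T$ is superstable then
so is $T^{\bar x}$.
\end{lemma}

\begin{proof}
The axioms say that the old sorts form a discrete model of $T$, that the first $m$
coordinates can be prescribed arbitrarily, and that they determine the distance to
within $2^{-m}$ in the required way. Since metric structures are complete, the models
are as stated. In particular the construction commutes with ultrapowers. By the
Keisler--Shelah theorem $T^{\bar x}$ is complete, and the type of an element of the
new sort over $\emptyset$ or over a model is determined by the classical type of its
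coordinates. Two types over a model that agree on the first $m$ coordinates are at
distance at most $2^{-m}$, which gives the last assertion.
\end{proof}

\subsection{Coding analytic sets}
We consider $\omega+1$ with the order topology.

\begin{lemma}\label{L.code}
Let $Y\subseteq S_{\bar y}(\bfT)$ be closed and let $\nu\colon Y\to\omega+1$ be
continuous. Suppose that for every $k<\omega$ every model of $\bfT$ realizes a member
of $\nu^{-1}(k)$. Then for every analytic $Z\subseteq S_{\bar x}(\bfT)$ there is a
type $\bt_Z$ in countably many variables such that
\begin{enumerate}
\item every model that realizes a member of $Z$ realizes $\bt_Z$, and
\item every model that realizes $\bt_Z$ realizes a member of $Z$ or of
$\nu^{-1}(\{\omega\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z$ as the projection of a closed set
$C\subseteq S_{\bar x}(\bfT)\times\omega^\omega$, and let $\overline C$ be its
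closure in $S_{\bar x}(\bfT)\times(\omega+1)^\omega$. The requirements
\[
\tp(\bar y_n)\in Y\text{ for all }n,\qquad
\bigl(\tp(\bar x),(\nu(\tp(\bar y_n)))_{n\in\omega}\bigr)\in\overline C
\]
define a closed set of types in the variables $\bar x,\bar y_0,\bar y_1,\dots$, and
therefore a type $\bt_Z$. The assumption on $\nu$ gives (1), and (2) holds because
every point of $\overline C$ whose second coordinate is in $\omega^\omega$ belongs to
$C$.
\end{proof}

\subsection{The size of $\hwf$}
The following facts about well-founded models are known (cf.\ \cite{BK}, \cite{Si}),
and \eqref{P.size.3} is due to Silver. We include the short proofs.

\begin{prop}\label{P.size}
\begin{enumerate}
\item\label{P.size.1} $\hwf$ is larger than the least $\lambda$ such that
$\beth_\lambda=\lambda$.
\item\label{P.size.2} For every infinite $\alpha<\omega_1$ there is $\Phi$ with
$\Spec(\Phi)=\{\kappa\geq\aleph_0:\kappa\not\to(\alpha)^{<\omega}_2\}$.
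\item\label{P.size.3} If $\kappa\to(\omega_1)^{<\omega}_2$ then $\hwf\leq\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{P.size.1} We have $\lambda=\sup_n\lambda_n$, where $\lambda_0=\omega$ and
$\lambda_{n+1}=|V_{\omega+\lambda_n}|$. Let $\Phi=\Th(V_\lambda,\in)$. A well-founded
model of $\Phi$ is isomorphic to a transitive set $N$. By induction
$\lambda_n^N<\lambda$ for all $n$, and $N$ satisfies that every set has rank below
some $\lambda_n$. Therefore $N\subseteq V_\lambda$ and $\lambda=\max\Spec(\Phi)$.

\eqref{P.size.2} Enumerate $\alpha$ as $(\beta_i:i\in\omega)$ without repetitions.
The theory $\Phi$ describes a linear order $<$, a subset $P$ in bijection with the
universe, a $2$-colouring of $[P]^m$ for each $m$, and $n$-ary functions $e_n$. It
says that $e_{n+1}(a_0,\dots,a_n)<e_n(a_0,\dots,a_{n-1})$ whenever
$\beta_i\mapsto a_i$, for $i\leq n$, is an increasing map onto a subset of $P$
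homogeneous for all the colourings. In a well-founded model there is no homogeneous
set of order type $\alpha$. Conversely, given colourings on $\kappa$ with no such
set, these tuples form a well-founded tree. Its rank function provides the $e_n$ on
an ordinal of cardinality $\kappa$.

\eqref{P.size.3} Add Skolem functions to a well-founded model of cardinality
$\kappa$. It has a set of indiscernibles of order type $\omega_1$
(\cite[Theorem~9.3]{Ka}). Stretch them to any larger cardinal. A descending sequence
in the Skolem hull would involve a set of indiscernibles of countable order type, and
it could therefore be reproduced in the original model.
\end{proof}

\section{Upper bounds}

\begin{lemma}\label{L.classical}
Suppose that a classical structure $D$ of cardinality at least $\hwf$ omits types
$\Sigma_i(x_0,x_1,\dots)$, for $i\in\omega$. Then there are arbitrarily large
$D'\equiv D$ that omit all $\Sigma_i$.
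\end{lemma}

\begin{proof}
Enumerate $\Sigma_i$. Let $\sigma_{i,n}$ be the conjunction of those of its first $n$
formulas whose free variables are among $x_0,\dots,x_{n-1}$. For fixed $i$ the
$n$-tuples satisfying $\sigma_{i,n}$, for $n\in\omega$, form a well-founded tree. Fix
a well-ordering $<$ of $D$ longer than the ranks of all these trees. The rank
functions give maps $e_{i,n}\colon D^n\to D$ such that
\[
\sigma_{i,n+1}(x_0,\dots,x_n)\rightarrow
e_{i,n+1}(x_0,\dots,x_n)<e_{i,n}(x_0,\dots,x_{n-1}).
\]
The theory of this expansion has arbitrarily large well-founded models, and each of
them omits all $\Sigma_i$.
\end{proof}

\begin{thm}\label{T.upper}
If $\Gamma$ is countable and $\hwf\in\Spec(\bfT,\Gamma)$, then $\Spec(\bfT,\Gamma)$
is unbounded.
\end{thm}

\begin{proof}
Let $M$ witness the assumption. We may assume that each $\bt\in\Gamma$ has the form
$\{\varphi_j(\bar x)=0:j\in\omega\}$. Fix a countable uniformly dense set of formulas
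that contains the metrics and all these $\varphi_j$. Let $D$ be the one-sorted
classical structure on the union of the sorts of $M$, with a predicate for each sort
and a relation $[\varphi<r]$ for each $\varphi$ in this set and each rational $r$.
Then $D$ omits the following types.
\begin{enumerate}
\item[(a)] The type of an element that belongs to no sort.
\item[(b)] For each sort, $\{x\neq y\}\cup\{[d(x,y)<2^{-n}]:n\in\omega\}$.
\item[(c)] For each $\bt\in\Gamma$, the type consisting of
$[d(\bar x_n,\bar x_{n+1})<2^{-n}]$ and $[\varphi_j(\bar x_n)<2^{-n}]$, for
$j\leq n<\omega$.
\end{enumerate}
Let $D'\equiv D$ omit these types, and identify $D'$ with an elementary submodel of
an ultrapower $D^{\mathcal U}$. By (a) there is a natural map $\iota$ from $D'$ into
the metric ultrapower $M^{\mathcal U}$. For $\bar a$ in $D'$ we have
\[
\varphi(\iota\bar a)<r\ \Longrightarrow\ D'\models[\varphi(\bar a)<r]
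\ \Longrightarrow\ \varphi(\iota\bar a)\leq r.
\]
If $\inf_x\varphi(x,\iota\bar a)<r$ in $M^{\mathcal U}$, then
$\exists x[\varphi(x,\bar a)<r]$ holds in $D^{\mathcal U}$ and hence in $D'$. By the
Tarski--Vaught test the closure $M'$ of $\iota[D']$ is an elementary submodel of
$M^{\mathcal U}$. It omits $\Gamma$, since sufficiently fast approximations to a
realization of $\bt$ would realize the type in (c). By (b) the map $\iota$ is
injective, and so $|D'|\leq\mu^{\aleph_0}$ where $\mu$ is the density character of
$M'$. Lemma~\ref{L.classical} shows that $\mu$ can be arbitrarily large.
\end{proof}

We record two situations in which a much smaller bound suffices. A sequence of types
is \emph{uniform} (\cite[\S6]{FM}) if it has the form
$\bt_n=\{\varphi_j(\bar x)\geq2^{-n}:j\in\omega\}$, where the $\varphi_j$ have a
common modulus of uniform continuity.

\begin{prop}\label{P.tame}
The class $\Spec(\bfT,\Gamma)$ is unbounded in each of the following cases.
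\begin{enumerate}
\item It contains $\beth_{\omega_1}$, and $\Gamma$ is a countable union of uniform
sequences.
\item It contains $(2^{\aleph_0})^+$, and $\bfT$ is complete and $\omega$-stable.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In the preceding proof replace (c) by the types
$\{\lnot[\varphi_j(\bar x)<2^{-n}]:j\in\omega\}$. All types now have finitely many
variables, and Morley's theorem replaces Lemma~\ref{L.classical}. The function
$\inf_j\varphi_j$ is continuous and vanishes on $\iota[D']$, hence on~$M'$.

(2) Let $M$ witness the assumption. Choose a continuous chain $M_\xi\prec M$, for
$\xi<(2^{\aleph_0})^+$, of models of density character at most $2^{\aleph_0}$,
together with $a_\xi\in M_{\xi+1}\setminus M_\xi$. If $\xi$ has cofinality
$\omega_1$, then $a_\xi$ is independent from $M_\xi$ over some $M_\eta$ with
$\eta<\xi$ (\cite[\S14]{BYBHU}). By Fodor's lemma and stability, $\eta$ and
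$\tp(a_\xi/M_\eta)$ are constant on an infinite set of such $\xi$. The corresponding
$a_\xi$ form a Morley sequence, and so $M$ contains an infinite indiscernible set.

Let $J$ be an arbitrarily large indiscernible set of the same type. By
$\omega$-stability there is a model $N$ atomic over $J$ (see \cite{BY:cats}). For
$\bar b$ in $N$ the distance to the set of realizations of $\tp(\bar b/J)$ is
definable over a countable $J_0\subseteq J$. Therefore every model that contains a
copy of $J_0$ realizes $\tp(\bar b)$. Since $M$ is such a model, $N$ omits $\Gamma$.
\end{proof}

\section{Complete types}\label{S.complete}

\begin{thm}\label{T.complete}
Suppose that $\Spec(\Phi)$ is bounded and contains $\kappa$. Then there are a
complete metric theory $\bfT$ and a complete $1$-type $\bp$ over $\bfT$ such that
$\Spec(\bfT,\{\bp\})$ is bounded and contains $\kappa$.
\end{thm}

\subsection{The plan of the proof}
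The type of a descending sequence is far from complete. We shall instead use a
descending sequence to produce many branches in a tree whose nodes on each level are
all conjugate. The pigeonhole principle will provide one such branch along which
certain colours agree, and $\bp$ will be the type of a branch with this property.

The tree has to meet three requirements. It must receive a copy of the tree of
descending sequences for each pair of elements of a model of $\Phi$, it must be
homogeneous, and it must have a colouring for which no branch is as above. We meet
the first and the third in \S\ref{S.systems} and the second in \S\ref{S.sym}. In
\S\ref{S.model} the colouring is hidden from first-order logic, so that it does not
destroy the homogeneity.

Fix a well-founded $A\models\Phi$ of cardinality $\kappa$. Let $S_n$ be the set of
sequences $(a_1,\dots,a_n)$ in $A$ such that $a_{i+1}<a_i$ for $1\leq i<n$, and let
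$S=\bigcup_{n\geq0}S_n$. Fix an ordinal $\theta<\kappa^+$ and
$\rho\colon S\to\theta$ such that $\rho(s)<\rho(r)$ whenever $r$ is a proper initial
segment of $s$.

\subsection{Systems}\label{S.systems}
A \emph{system} $\cB$ consists of pairwise disjoint sets $B_n$ of \emph{nodes} and
$P_n$ of \emph{points}, for $n\in\omega$, maps $t\mapsto t^-$ from $B_{n+1}$ to
$B_n$, and maps $x,y\colon B_n\to P_n$. We call $n$ the \emph{level} of the elements
of $B_n$ and $P_n$. A \emph{homomorphism} sends nodes to nodes and points to points,
preserves the levels, and commutes with these maps. A \emph{branch} is a sequence
$t_n\in B_n$, for $n\in\omega$, such that $t_{n+1}^-=t_n$. A colouring
$c\colon\bigcup_nP_n\to2$ is \emph{proper} if every branch has a node $t$ with
$c(x(t))\neq c(y(t))$.

The system $\cG$ has on level $n$ the points $(k,s)$ and the nodes $(k,l,s)$, where
$k$ and $l$ are distinct elements of $A$ and $s\in S_n$. Its maps are
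\[
(k,l,s)^-=(k,l,s\restriction(n-1)),\qquad x(k,l,s)=(k,s),\qquad y(k,l,s)=(l,s).
\]

\begin{lemma}\label{L.B0}
There is a system $\cB^0$ of cardinality at most $\kappa$ with a proper colouring and
the following property. For every node $u$ of $\cG$ and every node $t$ of $\cB^0$ on
the same level, some homomorphism $\cG\to\cB^0$ sends $u$ to $t$.
\end{lemma}

\begin{proof}
Let $P^0_n=\{n\}\times2$, coloured by the second coordinate. Let $B_n^0$ be the set
of sequences $t=((i_m,j_m,\xi_m):m\leq n)$ in $2\times2\times\theta$ such that for
$1\leq m\leq n$
\begin{equation}\tag{$*$}
\text{if $i_r=j_r$ for all $r\leq m$, then $\xi_m<\xi_{m-1}$.}
\end{equation}
The map $t\mapsto t^-$ deletes the last entry, $x(t)=(n,i_n)$, and $y(t)=(n,j_n)$.
The colouring is proper by $(*)$.

Fix $u=(k,l,s)$ and $t$ as above. Define $\chi\colon A\times S\to2$ by letting
$\chi(k,s\restriction m)=i_m$ and $\chi(l,s\restriction m)=j_m$ for $m\leq n$,
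letting $\chi(l,r)=1$ if $r$ is not an initial segment of $s$, and letting all
remaining values be $0$. For a node $(k',l',r)$ of $\cG$ let
\[
\zeta(k',l',r)=\begin{cases}
\xi_{|r|},&\text{if $(k',l')=(k,l)$ and $r$ is an initial segment of $s$,}\\
\rho(r),&\text{otherwise.}
\end{cases}
\]
Send the point $(k',r)$ to $(|r|,\chi(k',r))$, and the node $(k',l',r)$ to
\[
\bigl((\chi(k',r\restriction m),\chi(l',r\restriction m),
\zeta(k',l',r\restriction m)):m\leq|r|\bigr).
\]
We only need to check that this sequence satisfies $(*)$. If $(k',l')\neq(k,l)$, then
its third coordinates decrease. Suppose that $(k',l')=(k,l)$. If $r\restriction m$ is
an initial segment of $s$, then the sequence agrees with $t$ up to its $m$th entry.
If not, then its $m$th entry begins with $0,1$ and $(*)$ is vacuous for this $m$.
\end{proof}

\subsection{Symmetrization}\label{S.sym}

\begin{lemma}\label{L.B}
There is a system $\cB$ of cardinality at most $2^{2^\kappa}$ such that
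\begin{enumerate}
\item\label{L.B.1} $\cB$ has a proper colouring,
\item\label{L.B.2} there is a homomorphism from $\cG$ to $\cB$,
\item\label{L.B.3} the automorphism group of $\cB$ is transitive on each $B_n$, and
\item\label{L.B.4} $x(t)\neq y(t)$ for every node $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cB^0$ be the system constructed in Lemma~\ref{L.B0}. The set
$\Omega=\Hom(\cG,\cB^0)\times2^\kappa$ has cardinality $2^\kappa$. Let $P_n$ be the
set of all functions from $\Omega$ to $P^0_n$. Let $B_n$ be the set of functions from
$\Omega$ to $B^0_n$ that take every value $2^\kappa$ times. The maps are defined
coordinatewise. This is legitimate because $t\mapsto t^-$ maps $B^0_{n+1}$ onto
$B^0_n$, as one sees by appending the entry $(0,1,0)$.

Evaluation at one element of $\Omega$ is a homomorphism to $\cB^0$, and pulling back
the colouring gives \eqref{L.B.1}. For \eqref{L.B.2}, send a node or a point $u$ of
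$\cG$ to the function $(e,\xi)\mapsto e(u)$. If $u$ is a node on level $n$, then this
function belongs to $B_n$ by Lemma~\ref{L.B0}. The permutations of $\Omega$ act on
$\cB$ by automorphisms, and they give \eqref{L.B.3}. Finally, \eqref{L.B.4} holds
because each $B^0_n$ has an element with $i_n\neq j_n$.
\end{proof}

\subsection{The model $N_0$ and the type $\bp$}\label{S.model}
Fix $\cB$ as in Lemma~\ref{L.B} and a proper colouring $c$. The classical structure
$N_0$ has the following sorts.
\begin{enumerate}
\item The model $A$ of $\Phi$, and $A'=\cP(A)$ with the membership relation.
\item $B=\bigcup_nB_n$ and $P=\bigcup_nP_n$, with a predicate for each level and the
maps of $\cB$ (we let $t^-=t$ on $B_0$).
\item $F=\{(v,z)\in P\times2^\omega: z(j)=c(v)\text{ for all large enough }j\}$, with
the projection $\pi\colon F\to P$ and equivalence relations $E_j$, for $j\in\omega$.
We let $(v,z)\mathrel{E_j}(v',z')$ if $v$ and $v'$ are on the same level and
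$z(j)=z'(j)$.
\item $H=\Hom(\cG,\cB)$, with relations expressing $e(k,(a_1,\dots,a_n))=v$ and
$e(k,l,(a_1,\dots,a_n))=t$ for each $n$.
\item $W=\cP(U\times A')$ with the membership relations, where $U$ is the disjoint
union of $B$, $P$, $F$ and $H$.
\end{enumerate}
The colouring $c$ is not a part of the language. Let $T=\Th(N_0)$. The type $\bp$ has
variables $t_n$ of sort $B$ and $b_n,b'_n$ of sort $F$, for $n\in\omega$. It consists
of the formulas
\[
t_n\in B_n,\quad t_{n+1}^-=t_n,\quad \pi(b_n)=x(t_n),\quad \pi(b_n')=y(t_n),\quad
b_n\mathrel{E_j}b'_n,
\]
for all $n$ and $j$.

\begin{lemma}\label{L.p}
The type $\bp$ is omitted in $N_0$, and it has a unique extension to a complete type
over $T$.
\end{lemma}

\begin{proof}
In a realization of $\bp$ in $N_0$ the elements $b_n$ and $b'_n$ would have the same
second coordinate. Hence $c(x(t_n))=c(y(t_n))$ for all $n$, contradicting the choice
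of $c$.

Fix $m$. Let $L_m$ be the language obtained by removing $E_j$ for all $j\geq m$, and
let $\bp_m$ be the finite set of $L_m$-formulas in $\bp$ whose variables have indices
at most $m$. For $v\in P$ and $w\in2^m$ the \emph{cell}
\[
F(v,w)=\{(v,z)\in F:z\restriction m=w\}
\]
is countably infinite. In particular $\bp_m$ is realized in $N_0$, and so $\bp$ is
consistent. It remains to prove that any two realizations $(t_n,b_n,b'_n)_{n\leq m}$
and $(\tilde t_n,\tilde b_n,\tilde b'_n)_{n\leq m}$ of $\bp_m$ in $N_0$ are conjugate
under an automorphism of the $L_m$-reduct of $N_0$. It will follow that
$T\cup\bp_m$ decides every $L_m$-formula in these variables.

By Lemma~\ref{L.B}\,\eqref{L.B.3} there is an automorphism $\sigma$ of $\cB$ such
that $\sigma(t_m)=\tilde t_m$, and then $\sigma(t_n)=\tilde t_n$ for all $n\leq m$.
For $n\leq m$ let $w_n\in2^m$ be the difference, modulo $2$, of the first $m$ digits
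of the second coordinates of $\tilde b_n$ and $b_n$. The elements $\tilde b'_n$ and
$b'_n$ give the same difference. Let $w_n=0$ for $n>m$. Extend $\sigma$ to $F$ by
choosing bijections
\[
F(v,w)\to F(\sigma(v),w+w_n),\qquad v\in P_n,\ w\in2^m.
\]
By Lemma~\ref{L.B}\,\eqref{L.B.4} the elements $b_n$ and $b'_n$, for $n\leq m$, lie
in distinct cells. We can therefore arrange that $\sigma(b_n)=\tilde b_n$ and
$\sigma(b'_n)=\tilde b'_n$. This extension commutes with $\pi$ and preserves $E_j$
for $j<m$. Let $\sigma$ act trivially on $A$ and $A'$, by composition on $H$, and in
the induced way on $W$. This is the required automorphism.
\end{proof}

\begin{lemma}\label{L.bounded}
Suppose that $N\models T$. Then $|N|\leq\beth_3(|A^N|)$. If $N$ omits $\bp$ and
$|A^N|>2^{\aleph_0}$, then $A^N$ is a well-founded model of $\Phi$.
\end{lemma}

\begin{proof}
In $N_0$ we have $|U|\leq2^{2^\kappa}=|\cP(A')|$. Therefore $T$ says that some
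element of $W$ has distinct sections at distinct elements of $U$. It also says that
the elements of $A'$ and of $W$ are determined by their members. Thus
$|(A')^N|\leq\beth_1(|A^N|)$, $|U^N|\leq\beth_2(|A^N|)$, and
$|W^N|\leq\beth_3(|A^N|)$.

Suppose that $|A^N|>2^{\aleph_0}$ and that $a_{n+1}<a_n$ in $A^N$ for all $n\geq1$.
Let $s_n=(a_1,\dots,a_n)$. By Lemma~\ref{L.B}\,\eqref{L.B.2} there is $e\in H^N$. For
each $k\in A^N$ and $n\in\omega$ choose $b^k_n\in F^N$ with $\pi(b^k_n)=e(k,s_n)$. On
the preimage of $P_n$ each $E_j$ has two classes. By the pigeonhole principle there
are distinct $k$ and $l$ such that $b^k_n\mathrel{E_j}b^l_n$ for all $n$ and $j$.
Since $T$ says, level by level, that $e$ is a homomorphism, the sequence
$(e(k,l,s_n),b^k_n,b^l_n)$, for $n\in\omega$, realizes $\bp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.complete}]
Let $\bar x$ list the variables of $\bp$ and let $\bfT=T^{\bar x}$. By
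Lemma~\ref{L.seq} and Lemma~\ref{L.p}, $\bp$ determines a complete $1$-type over
$\bfT$. It is omitted in $N_0^{\bar x}$, whose density character is at least
$\kappa$. Since $\Spec(\Phi)$ is bounded, Lemma~\ref{L.bounded} bounds the density
characters of the models that omit it.
\end{proof}

\section{A superstable theory}\label{S.superstable}

\subsection{The theories $T_0$ and $\bfT_*$}
The classical theory $T_0$ has sorts $I$ and $F_n$, for $n\in\omega$, and maps
$F_n\to I^n$, each given by $n$ function symbols. Preimages of points under these
maps are called \emph{fibres}; thus $F_0$ is a single fibre. For $(j,k)\in\omega^2$
there is an equivalence relation $E_{j,k}$ with two classes on $\bigcup_nF_n$, given
by one symbol for each pair of sorts. The axioms also say that $I$ is infinite and
that, whenever one class is chosen for each of finitely many $E_{j,k}$, every fibre
has infinitely many elements in the intersection of these classes.

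Isomorphisms between finite substructures of two $\aleph_1$-saturated models form a
back-and-forth system. To add an element of $F_n$, first add the coordinates of its
image in $I^n$, and then use saturation to find a new element of the corresponding
fibre in the required classes. Hence $T_0$ is complete and has quantifier
elimination. The type of a new element of $F_n$ over a model $N$ is determined by its
classes and by the equalities that the coordinates of its image satisfy over $N$.
There are at most $|N|+2^{\aleph_0}$ such types, and $T_0$ is superstable.

Let $\bar x$ contain infinitely many variables of each sort and let
$\bfT_*=T_0^{\bar x}$. This theory is complete and superstable by Lemma~\ref{L.seq}.

\subsection{Good models}
Fix $\Phi$. Adding Skolem functions does not change its spectrum, so we assume that
it has them. For $n\geq1$ let $\psi^n_j$, for $j\in\omega$, enumerate the formulas in
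its language whose free variables are among $v_1,\dots,v_n$.

For $b$ and $b'$ in $\bigcup_nF_n$ let
$\delta(b,b')=\{(j,k):b\text{ and }b'\text{ are not $E_{j,k}$-equivalent}\}$. Note
that $\delta(b,b'')=\delta(b,b')\mathbin\triangle\delta(b',b'')$. A set
$X\subseteq\omega^2$ has \emph{limit} $r\subseteq\omega$ if $\{k:(j,k)\in X\}$ is
cofinite for $j\in r$ and finite for $j\notin r$. A model $N$ of $T_0$ is \emph{good}
if the following conditions hold.
\begin{enumerate}
\item[(G1)] If $b\neq b'$ belong to the same fibre, then $\delta(b,b')$ is finite and
nonempty.
\item[(G2)] If $b^*\in F_0$, $n\geq1$, and $b$ is in the fibre over $\bar a\in I^n$,
then $\delta(b^*,b)$ has a limit. By (G1) it depends only on $\bar a$, and we denote
it by $r(\bar a)$.
\item[(G3)] The following theory $\Sigma_N$, with the elements of $I^N$ as new
constants, is consistent. It consists of $\Phi$, the sentences $a\neq a'$ for
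distinct $a,a'\in I^N$, the sentences $\psi^n_j(\bar a)$ for $j\in r(\bar a)$, and
the sentences $\lnot\psi^n_j(\bar a)$ for $j\notin r(\bar a)$.
\item[(G4)] There are no closed terms $\tau_m$, for $m\in\omega$, such that
$\Sigma_N\vdash\tau_{m+1}<\tau_m$ for all $m$.
\end{enumerate}

\begin{lemma}\label{L.good}
The class of cardinalities of good models is equal to $\Spec(\Phi)$.
\end{lemma}

\begin{proof}
If $N$ is good, then its fibres are countable by (G1), and so $|N|=|I^N|$. The theory
$\Sigma_N$ is complete and has Skolem functions. Its term model is a model of $\Phi$
of cardinality $|I^N|$, and it is well-founded by (G4).

Conversely, let $A$ be an infinite well-founded model of $\Phi$. Let $I=A$, let
$r(\bar a)=\{j:A\models\psi^n_j(\bar a)\}$ for $\bar a\in A^n$ and $n\geq1$, and let
$r(\langle\rangle)=\emptyset$. The fibre over $\bar a$ consists of the pairs
$(\bar a,X)$ such that $X\subseteq\omega^2$ differs from $r(\bar a)\times\omega$ by a
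finite set. Two pairs are $E_{j,k}$-equivalent if their second coordinates agree at
$(j,k)$. This is a good model of cardinality $|A|$.
\end{proof}

\begin{lemma}\label{L.goodtype}
There is a type in countably many variables that is omitted in a model of $T_0$ if
and only if the model is good.
\end{lemma}

\begin{proof}
Goodness passes to submodels, and a failure of any of (G1)--(G4) is witnessed by
countably many elements. Thus a model is good if and only if all of its countable
submodels are good. Let $Z\subseteq S_{\bar x}(T_0)$ be the set of types of sequences
that enumerate a model of $T_0$ which is not good. Enumerating a model and satisfying
(G1)--(G3) are Borel conditions on the type, and (G4) is coanalytic. Therefore $Z$ is
analytic.

Enumerate $\omega^2$ in order type $\omega$. Let $Y$ be the set of types of pairs
$b\neq b'$ in $F_0$. Let $\nu(\tp(b,b'))$ be the least index of an element of
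$\delta(b,b')$, or $\omega$ if this set is empty. Then $\nu$ is continuous and each
finite value is attained in every model. By (G1) the value $\omega$ is not attained
in a good model. The type $\bt_Z$ of Lemma~\ref{L.code} is therefore as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
After renaming its variables, the type from Lemma~\ref{L.goodtype} is a type in
$\bar x$. By Lemma~\ref{L.seq} it corresponds to a $1$-type $\bt$ over $\bfT_*$, and
$\Spec(\bfT_*,\{\bt\})=\Spec(\Phi)$ by Lemma~\ref{L.good}. The last assertion follows
from Proposition~\ref{P.size}\,\eqref{P.size.2}.
\end{proof}

\section{Simultaneous omission}\label{S.simultaneous}

Fix a complete metric theory $\bfT$, which we take to be one-sorted to simplify the
notation. A complete type is \emph{principal} if every $d$-ball around it has
nonempty interior. A model $M$ is \emph{atomic} if the realizations of principal
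types are dense in every $M^n$. A separable atomic model embeds elementarily into
every model of $\bfT$ (see \cite[\S12]{BYBHU} and \cite[\S3.1]{FM}).

We use the Henkin construction in the following form (see \cite{BY:groups} and
\cite[\S4]{FM}). Given meager sets $X_n\subseteq S_n(\bfT)$, for $n\geq1$, there is a
separable $M\models\bfT$ such that the tuples whose types do not belong to $X_n$ are
dense in $M^n$ for every $n$.

\begin{lemma}\label{L.disjoint}
Suppose that $\bfT$ has no atomic model. Then there are $n$, a closed
$K\subseteq S_n(\bfT)$ with nonempty interior, a type $\bq\in K$, pairwise disjoint
Borel sets $R_k\subseteq K\setminus\{\bq\}$, and models $M_k$, for $k\in\omega$, such
that every member of $K$ realized in $M_k$ belongs to $R_k$.
\end{lemma}

\begin{proof}
Let $O_{n,\e}$ be the union of the open subsets of $S_n(\bfT)$ of $d$-diameter at
most $\e$. The types in $\bigcap_{\e>0}O_{n,\e}$ are principal. If all $O_{n,\e}$
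were dense, the Henkin construction would give an atomic model. We can therefore fix
$n$, $\e>0$, and a nonempty open $U$ disjoint from $O_{n,\e}$.

Choose a formula $\varphi$ such that $\{\varphi<1/2\}$ is nonempty and
$\{\varphi<1\}\subseteq U$, and let $K=\{\varphi\leq1/2\}$. By the uniform continuity
of $\varphi$ there is $0<\eta\leq\e/2$ such that every closed $\eta$-ball centered in
$K$ is included in $U$. Such a ball is closed in the logic topology and has diameter
at most $\e$, so it is nowhere dense. If $R\subseteq K$ is $d$-separable, apply the
Henkin construction to the balls centered at the points of a countable $d$-dense
subset of $R$. This gives a separable model in which every realized $n$-type is at
distance at least $\eta$ from $R$.

Fix $\bq\in K$. Recursively, let $M_k$ be such a model for
$R=\{\bq\}\cup\bigcup_{i<k}R_i$, and let $R_k$ be the $d$-closure of the set of
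members of $K$ realized in $M_k$. Then $R_k$ is $d$-separable and disjoint from $R$.
It is Borel, since it is the intersection over $m\geq1$ of the unions of the closed
$1/m$-balls centered at the points of a countable $d$-dense subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
A separable atomic model witnesses \eqref{T3.2}, and \eqref{T3.2} implies both
\eqref{T3.3} and \eqref{T3.4}. Suppose that \eqref{T3.1} fails, and apply
Lemma~\ref{L.disjoint}.

Since $\bfT$ is complete, the types realized in any model form a dense set. In
particular every model realizes a member of $K$, and $\bq$, which is omitted in every
$M_k$, is not an isolated point. Let $f\colon S_n(\bfT)\to[0,1]$ be continuous with
zero set $\{\bq\}$. Choose disjoint closed intervals $J_k\subseteq(0,\infty)$ that
converge to $0$ and whose interiors meet the range of $f$. Let
$Y=\{\bq\}\cup\bigcup_kf^{-1}(J_k)$, let $\nu=k$ on $f^{-1}(J_k)$, and let
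$\nu(\bq)=\omega$. For a Borel $Z\subseteq K$, Lemma~\ref{L.code} now gives a type
$\bt_Z$ that is realized in every model that realizes a member of $Z$, and omitted in
$M_k$ whenever $Z\cap R_k=\emptyset$.

The types $\bt_{K\setminus R_0}$ and $\bt_{K\setminus R_1}$ are omitted in $M_0$ and
$M_1$, respectively. No model omits both, because the two sets cover $K$. Hence
\eqref{T3.3} fails.

Let $Z_k=R_k$ for $k\geq1$ and let $Z_0=K\setminus\bigcup_{k\geq1}R_k$. Then
$M_{k+1}$ omits $\bt_{Z_i}$ for all $i\leq k$. The sets $Z_k$ cover $K$, and so no
model omits all $\bt_{Z_k}$. Hence \eqref{T3.4} fails.
\end{proof}

\section{Concluding remarks}

By Proposition~\ref{P.tame}, the theory $\bfT_*$ cannot be replaced by an
$\omega$-stable theory. The theories constructed in \S\ref{S.complete} interpret a
power set and are unstable. We do not know whether the two lower bounds in
Theorem~\ref{T1} can be combined.

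\begin{question}
What is the Hanf number for omitting one complete type in models of a stable, or of a
superstable, metric theory?
\end{question}

Theorem~\ref{T3} settles the second and the third part of the problem at the end of
\cite{FM} for theories that have a sort of sequences. It does not settle them for
types in finitely many variables over an arbitrary theory. There the answer has to be
different, since every complete classical theory satisfies (A).

The questions on nuclear $\mathrm C^*$-algebras and the bootstrap class that
motivated \cite{FM} are not resolved here. The approximation properties of
$\mathrm C^*$-algebras considered there are given by uniform sequences of types, and
Proposition~\ref{P.tame} shows that Morley's bound applies to them. We do not know
whether it applies to all types over such theories.

\begin{question}
Is there a complete theory $\bfT$ of a $\mathrm C^*$-algebra, or of a
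$\mathrm{II}_1$ factor, and a complete type $\bp$ such that $\Spec(\bfT,\{\bp\})$ is
bounded and contains $\beth_{\omega_1}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BK} J. Barwise and K. Kunen, \emph{Hanf numbers for fragments of
$L_{\infty\omega}$}, Israel J. Math. \textbf{10} (1971), 306--320.

\bibitem{BY:cats} I. Ben Yaacov, \emph{Uncountable dense categoricity in cats},
J. Symbolic Logic \textbf{70} (2005), 829--860.

\bibitem{BY:groups} I. Ben Yaacov, \emph{Definability of groups in $\aleph_0$-stable
metric structures}, J. Symbolic Logic \textbf{75} (2010), 817--840.

\bibitem{BYBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson, and A. Usvyatsov,
\emph{Model theory for metric structures}, Model Theory with Applications to Algebra
and Analysis, Vol.~2, London Math. Soc. Lecture Note Ser. 350, Cambridge University
Press, 2008, 315--427.

\bibitem{FM} I. Farah and M. Magidor, \emph{Omitting types in logic of metric
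structures}, J. Math. Log. \textbf{18} (2018); arXiv:1411.2987.

\bibitem{HS} E. Hrushovski and S. Shelah, \emph{Stability and omitting types},
Israel J. Math. \textbf{74} (1991), 289--321.

\bibitem{Ka} A. Kanamori, \emph{The Higher Infinite}, 2nd ed., Springer, 2003.

\bibitem{Mo} M. Morley, \emph{Omitting classes of elements}, The Theory of Models,
North-Holland, 1965, 265--273.

\bibitem{Sh} S. Shelah, \emph{The Hanf number of omitting complete types},
Pacific J. Math. \textbf{50} (1974), 163--168.

\bibitem{Si} J. Silver, \emph{Some applications of model theory in set theory},
Ann. Math. Logic \textbf{3} (1971), 45--110.

\end{thebibliography}

\end{document}
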